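\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[hidelinks]{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\reeb{\mathcal{R}}
\def\Gd{\Gamma^{\mathrm{d}}}
\def\corank{\operatorname{corank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Realization of Reeb graphs and Reeb epimorphisms by~Morse functions up to isomorphism of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For each $n\geq 3$ we determine the oriented graphs $\Gamma$ such that, on every closed $n$-manifold $M$, every epimorphism $\pi_1(M)\to\pi_1(\Gamma)$ is the Reeb epimorphism of a Morse function whose Reeb graph is isomorphic, and not only homeomorphic, to $\Gamma$. The criterion concerns the lengths of oriented paths in $\Gamma$. For a fixed manifold $M$ we give a necessary and sufficient condition for such a realization when $M$ is aspherical, when $\dim M\leq 3$, and when $\Gamma$ is a tree. In particular, we describe all Reeb graphs of Morse functions on any closed $3$-manifold.
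\end{abstract}

\section{Introduction}

Let $f\colon M\to\R$ be a Morse function on a closed $n$-manifold. Collapsing each component of each level set to a point gives an oriented graph $\reeb(f)$, the Reeb graph, whose vertices are the components containing critical points. The quotient map $q$ induces the Reeb epimorphism $q_\#\colon\pi_1(M)\to\pi_1(\reeb(f))$. Marzantowicz and Michalak \cite[Theorem 4.17, Corollary 4.18]{MM} proved that if $\Gamma$ is a graph with good orientation, then any epimorphism $\varphi\colon\pi_1(M)\to\pi_1(\Gamma)$ is the Reeb epimorphism of a Morse function with Reeb graph \emph{homeomorphic} to $\Gamma$. A homeomorphism ignores vertices of degree~$2$, so it permits arbitrarily many additional critical levels. We ask when the Reeb graph can be made \emph{isomorphic} to $\Gamma$, and in that case we say that the function \emph{realizes} $(\Gamma,\varphi)$.

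Let $n\geq3$. Call a vertex of $\Gamma$ \emph{deep} if it is the end of an oriented path of length $n-1$ and also the beginning of such a path. The \emph{core} of $\Gamma$ is what remains after repeatedly deleting leaves. Our main result, Theorem~\ref{thm:main}, states that $(\Gamma,\varphi)$ is realized by a Morse function for all closed $n$-manifolds and all epimorphisms $\varphi$ if and only if
\begin{equation}\label{eq:star}\tag{$*$}
\text{$\Gamma$ has an oriented path of length $n$, and all vertices of its core are deep.}
\end{equation}
A graph which violates \eqref{eq:star} does not occur on any closed aspherical $n$-manifold, even for functions with finitely many degenerate critical points. Hence the Reeb graphs of Morse functions on an aspherical manifold $M$ are exactly the graphs with good orientation which satisfy \eqref{eq:star} and $\beta_1(\Gamma)\leq\corank(\pi_1(M))$. Any graph satisfies \eqref{eq:star} after subdivision, so the realization up to homeomorphism is a special case. Theorem~\ref{thm:triads} strengthens in the same way the result of \cite{MM} for manifolds with boundary.

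On a reducible manifold the answer depends on $\varphi$. Theorem~\ref{thm:three} solves the problem for every closed $3$-manifold, orientable or not. If $\Gamma$ has an oriented path of length $3$, then $(\Gamma,\varphi)$ is realized if and only if $\varphi$ maps the group of each irreducible summand trivially or, up to conjugacy, into the group of a component of the subgraph spanned by the deep vertices. The same criterion holds for connected sums of aspherical manifolds in every dimension (Theorem~\ref{thm:aspherical}), and Corollary~\ref{cor:numerical} turns it into a numerical description of the Reeb graphs. We also determine the trees which occur on an arbitrary closed manifold, in terms of the least number of critical values of a Morse function (Theorem~\ref{thm:trees}).

The realization problem goes back to Sharko \cite{Sharko}. Michalak posed it for a given manifold \cite[Problem 1.1]{Mi1}, solved it up to isomorphism for surfaces \cite{Mi1}, and solved it up to homeomorphism in higher dimensions \cite{Mi2}. Saeki \cite{Saeki} realized every pair $(\Gamma,\varphi)$ up to isomorphism, but by functions whose critical sets have codimension zero. For Morse functions on a given manifold of dimension at least $3$, the closest results we know are the following two. Michalak \cite{Mi3} gave lower bounds for the number of vertices of degree $2$ in Reeb graphs of simple Morse functions, one of them by the Lusternik--Schnirelmann category. Kitazawa \cite{Kitazawa} treated functions on orientable $3$-manifolds whose regular level sets consist of spheres and tori.

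The main difficulty in the construction is that a handle cannot, in general, be moved past a critical level at which components of level sets merge or split. We show that any cobordism admits a Morse function with a single critical value once two handlebodies, with handles of index at most $n-2$, are cut off along its boundary (Lemma~\ref{lem:vertex}). Each of them is attached along a disc, and therefore can be spread along flow lines over the neighbouring critical levels. The obstructions come from the Lusternik--Schnirelmann category of level sets in finite coverings.

Section~\ref{sec:splittings} develops the operations on hypersurfaces and cobordisms. Section~\ref{sec:realization} contains the realization theorems. In Section~\ref{sec:classification} we prove that their assumptions are necessary in the cases described above. Section~\ref{sec:final} says what remains unsolved.

\section{Systems of hypersurfaces and layers}\label{sec:splittings}

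Manifolds are smooth and compact, corners are smoothed without comment, and $M$ is closed and connected. Except in Proposition~\ref{prop:surfaces}, the dimension $n\geq3$ is fixed. We freely use handle decompositions and the rearrangement and cancellation of critical points \cite{Milnor}. Spheres have the standard smooth structure, and a \emph{punctured sphere} is $S^n$ with finitely many open balls removed.

\subsection{Graphs and their deep vertices}

Throughout, $\Gamma$ is a finite connected oriented graph with at least one edge, and multiple edges are allowed. Vertices of degree $1$ are \emph{leaves}, and the others are \emph{inner}. We always assume that the orientation is \emph{good}: there is no oriented cycle, and every inner vertex has an incoming and an outgoing edge. The Reeb graph of a function with finitely many critical points has this property \cite{Sharko,Mi1}.

Let $h_-(v)$ and $h_+(v)$ be the greatest lengths of oriented paths which end and begin at $v$, respectively. The \emph{height} $h(\Gamma)$ is the greatest length of an oriented path in $\Gamma$.

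\begin{definition}
A vertex $v$ is \emph{deep} if $h_-(v)\geq n-1$ and $h_+(v)\geq n-1$. An edge is \emph{deep} if both its ends are deep. The deep vertices and edges form a subgraph $\Gd$. A subgroup of $\pi_1(\Gamma)$ is \emph{deep} if it is trivial or conjugate into the fundamental group of a component of $\Gd$.
\end{definition}

An edge from $v$ to $w$ is deep if and only if $h_-(v)\geq n-1$ and $h_+(w)\geq n-1$. The core of a tree is taken to be empty. Thus the whole group $\pi_1(\Gamma)$ is deep if and only if all vertices of the core are deep.

A function $f$ \emph{realizes} $(\Gamma,\varphi)$ if some isomorphism of oriented graphs $\reeb(f)\to\Gamma$ carries $q_\#$ to $\varphi$. It suffices to achieve this up to conjugation, because $\varphi$ is onto and the basepoint can be pushed along any loop by an isotopy. So we work with free homotopy classes of maps to $\Gamma$.

\subsection{Splittings over a graph}

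Let $W$ be a connected $n$-manifold. A \emph{splitting} of $W$ over $\Gamma$ is a system of disjoint, closed, connected, two-sided hypersurfaces $N_e$ in the interior of $W$, one for each edge, which cuts $W$ into connected pieces $W_v$, one for each vertex, with dual graph $\Gamma$. The \emph{lower} boundary components of $W_v$ are the $N_e$ of the incoming edges, and the \emph{upper} ones are those of the outgoing edges. Sending a product neighbourhood of $N_e$ onto $e$, and the rest of $W_v$ to $v$, defines a map $W\to\Gamma$ which is surjective on $\pi_1$. Two splittings are \emph{equivalent} if these maps are homotopic. A function with finitely many critical points gives a splitting over its Reeb graph, whose map is homotopic to $q$.

\begin{remark}\label{rem:tree}
Let $T\subset\Gamma$ be a tree. If we glue the pieces along the $N_e$ with $e\subset T$ and cut the union in another way, so that we again have a splitting over $\Gamma$, then the new splitting is equivalent to the old one. Indeed, the two maps agree after composition with the homotopy equivalence $\Gamma\to\Gamma/T$.
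\end{remark}

The existence of splittings is known \cite{MM,Saeki}. We need to keep track of spheres, so we give a proof. It uses the folds of Stallings \cite{Stallings} and connected sums along arcs as in \cite[Lemma 2.7]{MM}.

\begin{lemma}\label{lem:fold}
Let $g\colon W\to\Gamma$ be surjective on $\pi_1$, transverse to the midpoints $m_e$ of the edges, and let it map each component $S$ of $\partial W$ to a vertex. Then $g$ is homotopic to the map of a splitting in which each $S$ lies in the piece of $g(S)$, and $N_e$ is a sphere whenever $g^{-1}(m_e)$ is a union of spheres, possibly empty.
\end{lemma}

\begin{proof}
Let $G$ be the dual graph of $\bigcup_e g^{-1}(m_e)$. Up to homotopy, $g$ factors through a morphism of oriented graphs $\rho\colon G\to\Gamma$, which is surjective on $\pi_1$. Suppose that two edges at a vertex of $G$ have the same image $e$. Join the two corresponding components of $g^{-1}(m_e)$ by an arc in their common piece, and push a tubular neighbourhood of the arc along $e$ past $m_e$. This homotopy replaces the two components by their connected sum and does not change the others. After finitely many steps $\rho$ is locally injective.

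Then $\rho$ is injective. Indeed, if $\rho(x)=\rho(x')$, then by surjectivity on $\pi_1$ some reduced edge path from $x$ to $x'$ has null-homotopic image. This image is reduced, so $x=x'$, and injectivity on edges follows. Thus $G$ is a subgraph carrying $\pi_1(\Gamma)$, and $\Gamma$ is obtained from it by adding leaves one at a time. For each new leaf we cut a small ball out of the piece of its neighbour.
\end{proof}

\subsection{Layers and handlebodies}

\begin{definition}
A triad $(A,A_-,A_+)$ with $A$ connected and $A_\pm\neq\varnothing$ is a \emph{layer} if it carries a Morse function with at most one critical value. Equivalently, $A$ is obtained from a collar of $A_-$ by attaching handles along pairwise disjoint sets. We consider a layer together with such a function and a gradient-like vector field. A trajectory from $A_-$ to $A_+$ is \emph{regular}. Components $a\subset A_-$ and $b\subset A_+$ are \emph{linked} if a regular trajectory joins them.
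\end{definition}

The definition is symmetric in $A_-$ and $A_+$. A layer has no critical points of index $0$ or $n$. Its critical level is a deformation retract of $A$, hence connected. The ends of regular trajectories form an open dense subset of $\partial A$. Below, when a boundary component is modified or merged with others, links refer to the resulting component. Punctured spheres were already used as layers in \cite[Section 4]{Mi1}.

\begin{lemma}\label{lem:ops}\leavevmode
\begin{enumerate}[(a)]
\item Attaching a $1$-handle to the lower boundary of a disjoint union of layers gives a disjoint union of layers, and links are preserved. The new critical point has index $n-1$, and its ascending trajectories end on the upper boundaries of the layers containing the feet. The symmetric statement holds for the upper boundary.
\item Removing a handle from a layer leaves a disjoint union of layers, and links are preserved.
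\item Removing an open ball from a layer gives a layer, whether the new sphere is declared lower or upper. A punctured sphere with a chosen lower component $a$ and a chosen upper component $b$ is a layer in which $a$ is linked to all upper components and $b$ to all lower ones.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), turn the layers upside down. After an isotopy the feet are small discs consisting of ends of regular trajectories. Sliding them along these trajectories attaches the new handle simultaneously with the old ones. Part (b) is clear from the description by handles.

Removing a ball is the same as joining a copy of $S^{n-1}\times[0,1]$ to the layer by a $1$-handle. To obtain a new lower sphere, join the top of this copy to an upper component; the sphere is then linked to that component. The other case is symmetric. Starting from $S^{n-1}\times[0,1]$ with ends $a$ and $b$, and always using these two components, we get the last claim.
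\end{proof}

For $1\leq p\leq n-1$, a \emph{$p$-handlebody} is an $n$-manifold with connected non-empty boundary which is built from one disc by attaching handles of indices $1,\dots,p$ in this order. For $p\leq n-2$ the connectedness of the boundary is automatic. A boundary connected sum of $p$-handlebodies is a $p$-handlebody. Every connected $n$-manifold with connected non-empty boundary is an $(n-1)$-handlebody.

\begin{lemma}\label{lem:absorb}
Let $A_1,\dots,A_p$ be layers, $p\leq n-1$, and let $S_i$ be an upper component of $A_i$. Suppose that for $2\leq i\leq p$ the manifold $S_{i-1}$ is also a lower component of $A_i$, linked to $S_i$. Glue the layers along $S_1,\dots,S_{p-1}$, and attach a $p$-handlebody $X$ along a disc in $S_p$.

Then the result is a union of layers $A_1',\dots,A_p'$ glued in the same pattern along connected hypersurfaces. The boundary component $S_p\#\partial X$ belongs to $A'_p$, the other boundary components are distributed as before, and links are preserved. The layer $A_i'$ has one new critical point for each $i$-handle of $X$.
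\end{lemma}

\begin{proof}
Normalize the function on $A_i$ to have range $[i-1,i]$ and critical value $i-\frac12$. In each $A_i$ choose a regular trajectory ending on $S_i$ and, if $i\geq2$, beginning on $S_{i-1}$. The $S_i$ are connected, so we may change the vector fields in their collars to make these trajectories fit together. In the same way we arrange that the gluing disc is the top of a flow box $D\times[0,p]$ around the resulting trajectory, where $D=D^{n-1}$.

Since $\partial X$ is connected, we may assume that the gluing disc lies in the boundary of the $0$-handle of $X$ and misses the other handles. Then $Z=(D\times[0,p])\cup X$ is $D\times[0,p]$ with those other handles attached inside its top face. So $Z$ carries a Morse function with range $[0,p]$, equal to the projection near the bottom and the side, equal to $p$ on the top, and with the critical points of index $i$ on the level $i-\frac12$.

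Use this function on $Z$ and the old one elsewhere, and let $A'_i$ be the preimage of $[i-1,i]$. It is connected, since there are no critical points of index $0$ or $n$, and it has at most one critical value. The new hypersurface between $A'_i$ and $A'_{i+1}$ is connected, because $i\leq n-2$ and surgeries of indices $1,\dots,n-2$ do not disconnect a level. The trajectories outside the flow box and along its side are unchanged, so links are preserved.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:vertex}
Let $(A,A_-,A_+)$ be a triad with $A$ connected, and let $a\subset A_-$ and $b\subset A_+$ be components. Then $A$ contains disjoint $(n-2)$-handlebodies $X_-$ and $X_+$, meeting $\partial A$ in a disc of $a$ and a disc of $b$ respectively, such that the closure $L$ of $A\setminus(X_-\cup X_+)$ is a layer. In $L$, the lower component $a'=a\#\partial X_-$ is linked to all upper components, and the upper component $b'=b\#\partial X_+$ is linked to all lower components.
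\end{lemma}

\begin{proof}
Let $P_0=b,P_1,\dots,P_s$ be the components of $A_+$. Take disjoint collars $P_j\times[0,3]$ with $P_j=P_j\times\{0\}$, and discs $D_j\subset P_j$. The $(n-1)$-manifold $P_j^\circ=\overline{P_j\setminus D_j}$ is connected and has non-empty boundary. Hence
\[
U_j=P_j^\circ\times[1,2]
\]
is an $(n-2)$-handlebody. In $A^1=A\setminus\bigcup_j P_j\times[0,2)$ choose a properly embedded tree with one end on $a$ and one end inside each $P_j^\circ\times\{2\}$. Let $V$ be its regular neighbourhood, and put
\[
X_-=V\cup U_0\cup\dots\cup U_s .
\]
This is a boundary connected sum of the $U_j$, and it meets $\partial A$ in a disc of $a$.

The manifold $A^2=\overline{A^1\setminus V}$ is connected because $n\geq3$. One of its boundary components, $a''$, contains what is left of $a$ and of all $P_j\times\{2\}$; the others are the components of $A_-\setminus a$. Regard the whole of $\partial A^2$ as the lower boundary. Take an ordered handle decomposition of $A^2$ relative to it, with no $0$-handles and one $n$-handle. Let $L^2$ be the union of the collar and the $1$-handles, and let $R$ be the union of the remaining handles. Read dually, $R$ is an $(n-2)$-handlebody. Thus $L^2$ is a layer with the single upper component $\partial R$, and all its lower components are linked to $\partial R$.

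The closure of $A\setminus(X_-\cup R)$ is
\[
L^*=L^2\cup\bigcup_j\bigl(P_j\times[0,1]\bigr)\cup\bigcup_j\bigl(D_j\times[1,2]\bigr).
\]
Consider $P_j\times[0,1]$ as a layer with upper boundary $P_j$. Then $D_j\times[1,2]$ is a $1$-handle joining its lower boundary to $a''$. By Lemma~\ref{lem:ops}(a), $L^*$ is a layer. Its lower component $a'$ is linked to $\partial R,P_0,\dots,P_s$, and all its lower components are linked to $\partial R$. Moreover, the handle with $j=0$ gives an $(n-1)$-handle $H$ of $L^*$ whose cocore joins $\partial R$ to $P_0=b$.

Put $X_+=R\cup H$. This is $R$ with a ball attached along a disc, so it is an $(n-2)$-handlebody. It meets $\partial A$ in a disc of $b$ and is disjoint from $X_-$. Now $L$ is $L^*$ with $H$ removed, and this removal merges $\partial R$ and $b$ into $b'$. By Lemma~\ref{lem:ops}(b), $L$ is a union of layers with the required links. These links show that $L$ is connected.
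\end{proof}

\section{Realization of epimorphisms up to isomorphism of graphs}\label{sec:realization}

\subsection{Layered splittings}

A splitting is \emph{layered} if the piece of every inner vertex is a layer, and the piece of every leaf is a disc or a collar of a component of $\partial W$.

\begin{lemma}\label{lem:morse}
Consider a layered splitting of $W$ over $\Gamma$. If $\Gamma$ is the path of length $2$, assume that its layer has a critical point. Then there is a Morse function on $W$ with Reeb graph isomorphic to $\Gamma$, whose quotient map is homotopic to the map of the splitting. Its values at the vertices may be any numbers increasing along the edges.
\end{lemma}

\begin{proof}
Suppose that the layer of a vertex $v$ has no critical points. Then $v$ has degree $2$, and by the assumption it has an inner neighbour. Let $A_1$ and $A_2$ be the layers of these two vertices, $A_1$ being the lower one. Let $S_1$ be the hypersurface between them, and $S_2$ an upper component of $A_2$ linked to $S_1$. Cut a small half-ball $X$ off $A_2$ along $S_2$; this does not change the diffeomorphism type of the layer. Regard $X$ as a $2$-handlebody with one cancelling pair of handles of indices $1$ and $2$, and apply Lemma~\ref{lem:absorb}. Both layers gain a critical point, and the new splitting is equivalent to the old one by Remark~\ref{rem:tree}.

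So we may assume that all layers have critical points. Rescale and shift their functions to have small ranges and the prescribed critical values. Use $\pm|x|^2$ plus a constant on the discs and a linear function on the boundary collars, and interpolate monotonically across product neighbourhoods of the $N_e$. The critical level of each layer is connected, so the Reeb graph is $\Gamma$.
\end{proof}

For each inner vertex $v$ fix an incoming edge $e_-(v)$ whose beginning $u$ has $h_-(u)=h_-(v)-1$, and an outgoing edge $e_+(v)$ whose end $w$ has $h_+(w)=h_+(v)-1$. A layer $W_v$ is \emph{tidy} if $N_{e_-(v)}$ is linked to all its upper components and $N_{e_+(v)}$ to all its lower components. Products are tidy layers, and so are punctured spheres, by Lemma~\ref{lem:ops}(c).

\begin{proposition}\label{prop:tidy}
Suppose that in a splitting of $W$ over $\Gamma$ the piece of every inner vertex which is not deep is a tidy layer. Then there is an equivalent splitting, with the same pieces at the leaves, in which the pieces of all inner vertices are tidy layers.
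\end{proposition}

\begin{proof}
We treat the deep vertices one at a time, in an order compatible with the orientation. Let $x$ be the next one, and assume that the pieces of all inner vertices which are not deep or precede $x$ are tidy layers. Apply Lemma~\ref{lem:vertex} to $W_x$ with $a=N_{e_-(x)}$ and $b=N_{e_+(x)}$. The tidy layer $L$ will be the new piece of $x$. It remains to dispose of $X_-$ and $X_+$.

Following the edges $e_-$ downwards from $x$ gives an oriented path $u_1,\dots,u_{n-2},x$ with $h_-(u_i)\geq i$. The $u_i$ are therefore inner, and their pieces are tidy layers. Tidiness gives the links needed in Lemma~\ref{lem:absorb}, so $X_-$ can be absorbed into these $n-2$ layers. They remain tidy.

Let $y$ be the end of $e_+(x)$. If $y$ is deep, it has not been treated yet, and we add $X_+$ to $W_y$. If $y$ is not deep, then $h_+(y)=n-2$, since $h_-(y)\geq n$ and $h_+(x)\geq n-1$. Following the edges $e_+$ upwards gives $n-2$ inner vertices, starting with $y$, none of which is deep. Their pieces are tidy layers, and we absorb $X_+$ into them by Lemma~\ref{lem:absorb} turned upside down.

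Only hypersurfaces along one oriented path have changed, so the new splitting is equivalent to the old one by Remark~\ref{rem:tree}.
\end{proof}

\subsection{Closed manifolds}

Consider a connected sum decomposition
\begin{equation}\label{eq:sum}
M=M_1\#\cdots\#M_k\#B_1\#\cdots\#B_m,\qquad k,m\geq0,
\end{equation}
in which the $M_i$ are closed connected manifolds and the $B_j$ are $S^{n-1}$-bundles over the circle. One may always take $k=1$, $m=0$.

\begin{theorem}\label{thm:sufficient}
Let $M$ be as in \eqref{eq:sum}, let $h(\Gamma)\geq n$, and let $\varphi\colon\pi_1(M)\to\pi_1(\Gamma)$ be an epimorphism such that all subgroups $\varphi(\pi_1(M_i))$ are deep. Then $(\Gamma,\varphi)$ is realized by a Morse function on $M$.
\end{theorem}

\begin{proof}
\emph{Step 1: spheres over the edges which are not deep.}
Write $M$ as the union of a punctured sphere $Q$, the manifolds $M_i$ with a ball removed, and $k+m$ necks $S^{n-1}\times[0,1]$. Here $k$ necks join $Q$ to the punctured $M_i$, and $m$ necks join $Q$ to itself. By the assumption, $\varphi$ is induced by a map $g$ of the following form. It sends $Q$ to a vertex. It sends each punctured $M_i$ to a vertex or into a component of $\Gd$, and is constant on its boundary. On each neck it is the projection to $[0,1]$ followed by an edge path. If $e$ is not deep, then $g^{-1}(m_e)$ is a union of spheres. By Lemma~\ref{lem:fold}, $\varphi$ is induced by a splitting in which $N_e$ is a sphere for all such $e$. We denote its pieces by $W_v$.

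\emph{Step 2: removing summands.}
If $v$ is not deep, then $\partial W_v$ consists of spheres. Join their collars by tubes to form a punctured sphere. The closure $Y_v$ of its complement in $W_v$ is connected and is bounded by one sphere. Replace each $Y_v$ by a disc $E_v$. This gives a closed manifold $M'$ with a splitting in which the pieces of the vertices that are not deep are punctured spheres, and those of the leaves are discs. If $g'\colon M'\to\Gamma$ is its map, then $g\simeq g'\circ\kappa$, where $\kappa\colon M\to M'$ collapses each $Y_v$ into $E_v$. By Proposition~\ref{prop:tidy}, $M'$ has an equivalent layered splitting with tidy layers.

\emph{Step 3: restoring the summands.}
Start at a leaf $u_0$ with $h_+(u_0)=h(\Gamma)$, go to its neighbour $u_1$, and continue along the edges $e_+$. Since $h(\Gamma)\geq n$, we pass through inner vertices $u_1,\dots,u_{n-1}$. Choose a small half-ball in the layer of $u_{n-1}$ which meets its boundary in a disc of $N_{e_+(u_{n-1})}$. After moving the splitting by an ambient isotopy, all discs $E_v$ lie inside this half-ball. Putting back the $Y_v$ gives a splitting of $M$ whose map is homotopic to $g'\circ\kappa$.

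The half-ball has now become a connected manifold $X$ bounded by a sphere, hence an $(n-1)$-handlebody. It is attached along a disc to the layer of $u_{n-1}$. By tidiness, Lemma~\ref{lem:absorb} absorbs $X$ into the layers of $u_1,\dots,u_{n-1}$. We obtain an equivalent layered splitting of $M$, and Lemma~\ref{lem:morse} finishes the proof.
\end{proof}

\subsection{Manifolds with boundary}

\begin{theorem}\label{thm:triads}
Let $(W,W_-,W_+)$ be a triad with $W$ connected. Assign distinct leaves of $\Gamma$ to the components of $\partial W$, with an outgoing edge for $W_-$ and an incoming edge for $W_+$. Suppose that $\Gd$ has a non-empty connected subgraph $K$ containing all cycles of $\Gamma$, such that each assigned leaf is joined to $K$ by a path whose intermediate vertices have degree $2$.

Then for every epimorphism $\varphi\colon\pi_1(W)\to\pi_1(\Gamma)$ which is trivial on the loops in $\partial W$, the pair $(\Gamma,\varphi)$ is realized by a Morse function on the triad, with the boundary components corresponding to the assigned leaves.
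\end{theorem}

\begin{proof}
Since $\Gamma$ is aspherical, $\varphi$ is induced by a map sending each boundary component to its leaf. Take the splitting given by Lemma~\ref{lem:fold}. The graph $\Gamma$ consists of $K$ and of trees, each attached to a vertex of $K$ by one edge. For each such tree, merge its pieces with the piece of that vertex and cut again, as allowed by Remark~\ref{rem:tree}. If the tree contains an assigned leaf, it is an oriented path, and we cut along parallel copies of the corresponding boundary component. Otherwise we cut along spheres inside a small ball.

Now the pieces outside $K$ are products, discs and punctured spheres. Apply Proposition~\ref{prop:tidy} and Lemma~\ref{lem:morse}, giving the assigned leaves the extreme values.
\end{proof}

The condition on $\varphi$ is necessary, since each boundary component is mapped to a point of the Reeb graph. If every edge of a graph is subdivided into $2n-2$ edges, then the assumption on $\Gamma$ holds with $K=\Gd$. So for $n\geq3$ the theorem contains the realization up to homeomorphism from \cite[Theorem 4.17]{MM}, apart from the addendum there on simple functions.

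\section{Obstructions and the classification of Reeb graphs}\label{sec:classification}

\subsection{Aspherical manifolds and the main theorem}

We use the Lusternik--Schnirelmann theorem in the following form \cite[Chapter 1]{CLOT}. If a function on $M$ has finitely many critical points and at most $j$ critical values below a regular value $t$, then its sublevel set at $t$ is covered by $j$ open sets contractible in $M$.

\begin{lemma}\label{lem:level}
Let $f\colon M\to\R$ have finitely many critical points and Reeb graph $\Gamma$. Then $M$ has a function with $h(\Gamma)+1$ critical values which differs from $f$ by a constant near each critical point and has no other critical points. Moreover, $M$ is covered by $h(\Gamma)+1$ open sets contractible in $M$, and if an edge $e$ is not deep, then $N_e$ is covered by $n-1$ such sets.
\end{lemma}

\begin{proof}
Write $f=\overline f\circ q$. Any values at the vertices which increase along the edges extend to a function $\lambda\colon\Gamma\to\R$ that differs from $\overline f$ by a constant near each vertex and, on each edge, is a smooth function of $\overline f$ with positive derivative. Take $\lambda(v)=h_-(v)$. Then $\lambda\circ q$ is the required function, and the first covering exists by the Lusternik--Schnirelmann theorem.

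Let $e$ go from $v$ to $w$. If $h_-(v)\leq n-2$, then up to isotopy $N_e$ lies in the set $\{\lambda\circ q\leq n-\frac32\}$, which contains at most $n-1$ critical levels. If $h_+(w)\leq n-2$, apply the same argument to $-f$.
\end{proof}

The next fact is classical.

\begin{lemma}\label{lem:join}
Let $u\colon Y\to K$ be a map from a closed manifold to an aspherical complex. If $Y$ is covered by $j$ open sets on which $u$ is null-homotopic, then $u_*=0$ on $H_i(Y;\Z_2)$ for $i\geq j$.
\end{lemma}

\begin{proof}
Let $\pi=\pi_1(K)$. The principal $\pi$-bundle induced by $u$ is trivial over the $j$ sets. A partition of unity gives an equivariant map from its total space to the join of $j$ copies of $\pi$. Hence $u$ factors, up to homotopy, through the quotient of this join by $\pi$, which has dimension $j-1$.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $M=M_1\#M'$ with $M_1$ aspherical, and let $f\colon M\to\R$ have finitely many critical points and Reeb graph $\Gamma$. Then $h(\Gamma)\geq n$, and the subgroup $q_\#(\pi_1(M_1))$ is deep.
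\end{proposition}

\begin{proof}
The collapse $M\to M_1$ is non-zero on $H_n(M;\Z_2)$. By Lemmas~\ref{lem:level} and~\ref{lem:join}, $h(\Gamma)\geq n$.

Suppose that $G=q_\#(\pi_1(M_1))$ is not deep. The core of the covering of $\Gamma$ corresponding to $G$ is connected and carries $G$ up to conjugacy, so its image contains an edge $e$ which is not deep. Each edge of a core lies on a cyclically reduced loop. Thus the punctured summand $M_1$ contains a loop $\gamma$ such that $q\circ\gamma$ is freely homotopic to a cyclically reduced loop $\omega$ passing through $e$.

Every immersion of finite graphs extends to a finite covering \cite[\S6]{Stallings}. So there is a finite connected covering $\widetilde\Gamma\to\Gamma$ in which $\omega$ lifts to an embedded circle. Let $\widetilde e$ be a lift of $e$ on this circle, and let $\widetilde M\to M$ be the induced covering, which is connected. Then $\gamma$ has a closed lift $\widetilde\gamma$ whose intersection number mod $2$ with the lift $\widetilde N$ of $N_e$ over $\widetilde e$ equals $1$.

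The component of the preimage of the punctured $M_1$ which contains $\widetilde\gamma$ is a finite covering $\widetilde M_1$ of $M_1$ with finitely many balls removed. Enclose these balls in a single ball $E\subset\widetilde M_1$ disjoint from $\widetilde\gamma$. The identity of $\widetilde M_1\setminus E$ extends to a map $\kappa\colon\widetilde M\to\widetilde M_1$ sending the rest of $\widetilde M$ into $E$. It is a diffeomorphism over a neighbourhood of $\widetilde\gamma$. Hence $\kappa_*[\widetilde N]\cdot[\widetilde\gamma]=1$, and so $\kappa_*[\widetilde N]\neq0$ in $H_{n-1}(\widetilde M_1;\Z_2)$.

On the other hand, by Lemma~\ref{lem:level} and homotopy lifting, $\widetilde N$ is covered by $n-1$ open sets contractible in $\widetilde M$. Since $\widetilde M_1$ is aspherical, Lemma~\ref{lem:join} gives $\kappa_*[\widetilde N]=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
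For $n\geq3$ and a graph $\Gamma$ with good orientation, the following are equivalent:
\begin{enumerate}[(a)]
\item $h(\Gamma)\geq n$, and $h_-(v),h_+(v)\geq n-1$ for every vertex $v$ of the core of $\Gamma$;
\item for every closed connected $n$-manifold $M$ and every epimorphism $\varphi\colon\pi_1(M)\to\pi_1(\Gamma)$, there is a Morse function on $M$ with Reeb graph isomorphic to $\Gamma$ and Reeb epimorphism~$\varphi$;
\item $\Gamma$ is isomorphic to the Reeb graph of a function with finitely many critical points on some closed aspherical $n$-manifold.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (a) says that $h(\Gamma)\geq n$ and that $\pi_1(\Gamma)$ is deep. It implies (b) by Theorem~\ref{thm:sufficient} with $k=1$ and $m=0$. For (b)$\Rightarrow$(c), take the product of $T^{n-2}$ and the orientable surface of genus $\max(1,\beta_1(\Gamma))$. It is aspherical, and its group maps onto $\pi_1(\Gamma)$. Finally, (c) implies (a) by Proposition~\ref{prop:necessary}, since $q_\#$ is onto.
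\end{proof}

Theorem~\ref{thm:sufficient} and Proposition~\ref{prop:necessary} also give the following.

\begin{theorem}\label{thm:aspherical}
Let $M$ be as in \eqref{eq:sum}, with $k\geq1$ and all $M_i$ aspherical, and let $\varphi\colon\pi_1(M)\to\pi_1(\Gamma)$ be an epimorphism. Then $(\Gamma,\varphi)$ is realized by a Morse function if and only if $h(\Gamma)\geq n$ and all subgroups $\varphi(\pi_1(M_i))$ are deep. The same holds for functions with finitely many critical points. \qed
\end{theorem}

\subsection{Trees}

Let $\ell(M)+1$ be the least number of critical values of a Morse function on $M$. A self-indexing function shows that $\ell(M)\leq n$.

\begin{theorem}\label{thm:trees}
A tree $\Gamma$ with good orientation is isomorphic to the Reeb graph of a Morse function on $M$ if and only if $h(\Gamma)\geq\ell(M)$, with one exception: the path of length $2$ does not occur when $\ell(M)=1$.
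\end{theorem}

\begin{proof}
The inequality is necessary by Lemma~\ref{lem:level}. If the Reeb graph is the path of length $2$, then there is one minimum, one maximum, and all other critical points lie on one level. The Morse complex over $\Z_2$ then has zero differential, so $M$ is not a $\Z_2$-homology sphere and $\ell(M)\neq1$.

Conversely, let $\ell=\ell(M)\leq h(\Gamma)$, and take a Morse function $f$ with critical values $0,\dots,\ell$. Changing the values at the vertices as in Lemma~\ref{lem:level}, we put all local minima on the level $0$ and all local maxima on the level $\ell$. Let $A_j=f^{-1}([j-\frac12,j+\frac12])$. Then $A_0$ and $A_\ell$ are disjoint unions of discs, and the other $A_j$ are disjoint unions of layers.

If a layer in $A_j$ has disconnected upper boundary, then, being connected, it has an $(n-1)$-handle whose cocore joins two different upper components. Transfer this handle to $A_{j+1}$, where it becomes a $1$-handle attached to the lower boundary. By Lemma~\ref{lem:ops} all $A_j$ keep their form; if $j+1=\ell$, two discs are joined into one. The total number of components of the separating hypersurfaces decreases. Disconnected lower boundaries are treated symmetrically. When the process stops, the dual graph is a path, so we have a layered splitting of $M$ over the path of length $\ell$.

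Inserting product layers gives a layered splitting over a longest oriented path of $\Gamma$. The rest of $\Gamma$ consists of trees attached to inner vertices of this path. For each of them remove a ball from the corresponding layer and cut the ball into punctured spheres. By Lemma~\ref{lem:ops}(c) the result is a layered splitting over $\Gamma$, and Lemma~\ref{lem:morse} applies. If $\Gamma$ is the path of length $2$, its layer has a critical point because $\ell=2$.
\end{proof}

\subsection{Manifolds of dimension three}

By the prime decomposition, Kneser's conjecture \cite[Chapters 3, 5, 7]{Hempel} and the Poincar\'e conjecture \cite{MT}, every closed connected $3$-manifold has a decomposition \eqref{eq:sum} in which the $M_i$ are irreducible and each $\pi_1(M_i)$ is non-trivial, freely indecomposable and not infinite cyclic. We use this decomposition below. The device of attaching the $2$-handles of a critical level before its $1$-handles also appears in \cite{Kitazawa}, where it is attributed to Saeki.

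\begin{theorem}\label{thm:three}
Let $M$ be a closed connected $3$-manifold and $\varphi\colon\pi_1(M)\to\pi_1(\Gamma)$ an epimorphism. Then $(\Gamma,\varphi)$ is realized by a Morse function on $M$ if and only if one of the following holds:
\begin{enumerate}[(1)]
\item $h(\Gamma)\geq3$, and all subgroups $\varphi(\pi_1(M_i))$ are deep;
\item $h(\Gamma)=2$ and $k=0$, and $M\neq S^3$ if $\Gamma$ is a path;
\item $h(\Gamma)=1$ and $M=S^3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $h(\Gamma)\geq3$. Condition (1) is sufficient by Theorem~\ref{thm:sufficient}. Conversely, suppose that a Morse function realizes $(\Gamma,\varphi)$, and consider its layered splitting with pieces $W_v$. Let $e$ be an edge from $v$ to $w$ which is not deep. If one of its ends is a leaf, then $N_e$ is a sphere. Otherwise $h_-(v)=1$ or $h_+(w)=1$.

If $h_-(v)=1$, the lower boundary of $W_v$ consists of spheres, and it still consists of spheres after surgery by the $2$-handles of $W_v$ alone. Each $1$-handle of $W_v$ meets exactly one upper component. Pushing those which meet $N_e$ along $e$, past its midpoint, is a homotopy of $q$ which replaces $N_e$ by a union of spheres. If $h_-(v)>1$, we do the same with the dual handles of $W_w$.

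The handles used for different edges are disjoint, because all edges entering a vertex with $h_-=1$ come from leaves. So $q$ is homotopic to a map $g$ for which the preimage $S$ of the midpoints of all edges that are not deep is a union of spheres.

By van Kampen's theorem, $\pi_1(M)$ is the free product of a free group and the groups of the components of $M\setminus S$. By the Kurosh subgroup theorem, each $\pi_1(M_i)$ is conjugate into the group of one such component. The map $g$ sends this component into a subset of $\Gamma$ which deformation retracts to a vertex or to a component of $\Gd$. Hence $\varphi(\pi_1(M_i))$ is deep.

If $h(\Gamma)\leq2$, then no two inner vertices are adjacent, so $\Gamma$ is a tree and Theorem~\ref{thm:trees} applies. By Reeb's theorem $\ell(M)=1$ only for $M=S^3$. It remains to show that $\ell(M)\leq2$ if and only if $k=0$. Suppose that there are three critical values, with all local minima on the lowest level and all local maxima on the highest. Then the $0$- and $2$-handles form a disjoint union of punctured spheres, and dually so do the $3$- and $1$-handles. Thus $\pi_1(M)$ is free and $k=0$.

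Conversely, the connected sum of a layer with a bundle $B_j$ is obtained by removing a ball and joining the new lower sphere to another lower component by a suitably framed $1$-handle. By Lemma~\ref{lem:ops} it is a layer. So if $k=0$, then $M$ with two balls removed is a layer, and $\ell(M)\leq2$.
\end{proof}

Recall that the corank of a group is the greatest rank of a free quotient.

\begin{corollary}\label{cor:numerical}
Let $M$ be as in Theorem~\ref{thm:aspherical} or Theorem~\ref{thm:three}, and put $r_i=\corank(\pi_1(M_i))$. Let $h(\Gamma)\geq n$, and let $b_1,\dots,b_s$ be the cycle ranks of the components of $\Gd$. Then $\Gamma$ is isomorphic to the Reeb graph of a Morse function on $M$ if and only if there are disjoint, possibly empty, sets $I_1,\dots,I_s\subset\{1,\dots,k\}$ such that
\[
\beta_1(\Gamma)\leq m+\sum_{j=1}^s\min\Bigl(b_j,\ \sum_{i\in I_j}r_i\Bigr).
\]
\end{corollary}

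\begin{proof}
Suppose that $(\Gamma,\varphi)$ is realized. Let $I_j$ consist of those $i$ for which $\varphi(\pi_1(M_i))$ is non-trivial and conjugate into the group of the $j$-th component. Each $\varphi(\pi_1(M_i))$ is free of rank at most $r_i$. So the groups with $i\in I_j$ span a subspace of $H_1(\Gamma;\mathbb Q)$ whose dimension is at most the $j$-th minimum. These subspaces and $m$ further classes span $H_1(\Gamma;\mathbb Q)$, which gives the inequality.

Conversely, take a basis of $\pi_1(\Gamma)$ containing a basis of the group of each component of $\Gd$. Map each $\pi_1(M_i)$ with $i\in I_j$ onto a group generated by at most $r_i$ basis elements of the $j$-th component, using as many distinct elements as possible. Map the other $\pi_1(M_i)$ trivially. At most $m$ basis elements remain, and we take them as images of the generators of the groups $\pi_1(B_j)$. Theorem~\ref{thm:sufficient} applies to this epimorphism.
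\end{proof}

\begin{example}
Let $\Theta_{p,p'}$ consist of two parallel edges, with an oriented path of length $p\geq1$ attached below them and one of length $p'\geq1$ above them. All these graphs are homeomorphic, but $\Theta_{p,p'}$ occurs on $T^n$ exactly when $p,p'\geq n-1$.

Now let $n=3$. Join two copies of $\Theta_{2,2}$ by a new vertex, which has one edge coming from a new leaf and one edge going to the lower vertex of each cycle. The deep subgraph consists of the two cycles; let $x$ and $y$ be the corresponding generators. On $T^3\#T^3$, an epimorphism mapping the two free factors onto $\langle x\rangle$ and $\langle y\rangle$ is realized. Its composition with the automorphism $x\mapsto xy$, $y\mapsto y$ is not.
\end{example}

\subsection{Surfaces}

For completeness, we add the epimorphism to Michalak's description \cite[Theorem 5.6]{Mi1} of the Reeb graphs of Morse functions on surfaces.

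\begin{proposition}\label{prop:surfaces}
Let $\Sigma$ be a closed connected surface with $\chi(\Sigma)=2-d$, let $\Gamma$ have more than one edge and $\Delta_2$ vertices of degree $2$, and let $\varphi\colon\pi_1(\Sigma)\to\pi_1(\Gamma)$ be an epimorphism. Put $\varepsilon=2$ if all loops in $\ker\varphi$ preserve orientation, and $\varepsilon=1$ otherwise. Then $(\Gamma,\varphi)$ is realized by a Morse function if and only if $d\geq2\beta_1(\Gamma)+\varepsilon\Delta_2$.
\end{proposition}

\begin{proof}
A connected two-dimensional triad with both parts of the boundary non-empty has a Morse function whose critical points all have index $1$ and lie on one level. It has a critical point unless the triad is an annulus. So a realization exists exactly when $\varphi$ is induced by a splitting with discs at the leaves and no annulus among the pieces.

In any splitting inducing $\varphi$, the piece of $v$ is the connected sum of a planar surface and a closed surface of Euler characteristic $2-d_v$, and $\sum_v d_v=d-2\beta_1(\Gamma)$. The loops in the pieces normally generate $\ker\varphi$, so all pieces are orientable if and only if $\varepsilon=2$. This proves necessity.

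Conversely, a splitting exists by \cite[Corollary 4.18]{MM}, and by Remark~\ref{rem:tree} closed summands can be moved across edges. Together they form a connected sum of $(d-2\beta_1(\Gamma))/\varepsilon$ tori if $\varepsilon=2$, or projective planes if $\varepsilon=1$. Distribute these among the inner vertices, giving at least one to each vertex of degree $2$.
\end{proof}

\section{Final remarks}\label{sec:final}

1. For $n\geq4$ we do not have a necessary and sufficient condition for an arbitrary manifold and a graph with cycles which violates \eqref{eq:star}. For $n\geq5$ no condition covering all manifolds and graphs can be algorithmically decidable. Indeed, by Novikov's theorem, in the form given in \cite[Theorem 1.B]{NW}, there is a computable sequence of homology $n$-spheres, each either standard or not simply connected, such that the set of indices of the standard ones is not recursive. The graph with one edge occurs exactly on the standard members of this sequence.

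\medskip
2. For manifolds with boundary, the assumption on $\Gamma$ in Theorem~\ref{thm:triads} is only sufficient. We have not determined the exact analogue of \eqref{eq:star} for triads.

\medskip
3. Our functions usually have many critical points in one component of a level set. This cannot be avoided in Theorem~\ref{thm:main}, since a fixed graph bounds the number of critical points of a simple Morse function. The corresponding classification for simple Morse functions must involve the numerical invariants studied in \cite{Mi3}, and it is not settled here.

\end{document}
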